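\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calb}{{\mathcal B}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frw}{{\mathfrak w}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
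\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Deformations of Connes-Moscovici's Hopf algebras]{Deformations of
Connes-Moscovici's Hopf algebras and Gelfand-Fuks cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gerstenhaber-Schack cohomology of Connes-Moscovici's Hopf
algebra $\calh_n$ is the Gelfand-Fuks cohomology of formal vector fields. We
deduce that for $n\geq 2$ every formal deformation of $\calh_n$ comes from a
universal deformation formula, and that for $n=1$ there is exactly one further
parameter, given by the Godbillon-Vey class. We also construct a nondegenerate
universal deformation formula in every codimension.
\end{abstract}
\maketitle

\section{Introduction}

Connes and Moscovici \cite{CM98} attached to foliations of codimension $n$ a
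Hopf algebra $\calh_n$, which acts on the crossed product of the transverse
frame bundle by the holonomy and organizes the local index formula. They proved
that its periodic cyclic cohomology is the Gelfand-Fuks cohomology
$H^\bullet(W_n)$ of the Lie algebra of formal vector fields. We show here that
the same cohomology governs the deformations of $\calh_n$, and we use this to
describe all of them in terms of universal deformation formulas.

A universal deformation formula \cite{GZ} of a Hopf algebra $A$ is an element
$R\in (A\otimes A)[[\hbar]]$, equal to $1\otimes 1$ modulo $\hbar$, such that
\begin{equation}\label{eq:udf}
(\Delta\otimes 1)(R)\,(R\otimes 1)=(1\otimes \Delta)(R)\,(1\otimes R),\qquad
(\epsilon\otimes 1)R=1=(1\otimes\epsilon)R .
\end{equation}
It deforms the product of every $A$-module algebra to $a\star b=m(R(a\otimes
b))$. It also deforms $A$ itself, to the Hopf algebra $A^R$ with the same
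product and with coproduct $R^{-1}\Delta(\cdot)R$. Using Rankin-Cohen brackets,
Connes and Moscovici \cite{CM04} obtained such a formula for actions of
$\calh_1$ with a projective structure, and Bieliavsky, Tang and Yao \cite{BTY}
explained it through Fedosov quantization. Tang and Yao \cite{TY} then removed
the projective structure, and proposed their formula as a starting point for
the deformation theory of $\calh_1$. Fialowski and Wagemann \cite{FW} found
that the underlying algebra of $\calh_1$ has a one dimensional space of
infinitesimal deformations, and asked for a formal deformation in that
direction. As far as we know, the deformations of the full Hopf structure have
not been determined for any $n$. These works leave two questions. Does every
deformation of $\calh_n$ come from a universal deformation formula? And is
there an analogue of the formula of \cite{TY} when $n\geq 2$?

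We answer both questions. Deformations of a Hopf algebra are controlled by its
Gerstenhaber-Schack cohomology \cite{GS90}, and our main result (Theorem
\ref{thm:main}) is that for every $n$ and in every degree
\[
H^\bullet_{GS}(\calh_n)\cong H^\bullet(W_n).
\]
From this we deduce (Theorem \ref{thm:def}) that for $n\geq 2$ every formal
Hopf algebra deformation of $\calh_n$ is isomorphic to $\calh_n^R$ for a
universal deformation formula $R$. For $n=1$ the Godbillon-Vey class in
$H^3(W_1)$ contributes a family $\calh_1(t)$, in which the relation $[Y,X]=X$
is replaced by
\[
[Y,X]=X+t\delta_1 .
\]
Every deformation of $\calh_1$ is isomorphic to some $\calh_1(t)^R$, with a
unique $t\in\hbar\C[[\hbar]]$. In both cases we determine the exact ambiguity
in $R$, and we also classify the quasi-Hopf deformations up to twisting.

For $n\geq2$ the frame bundle has no symplectic structure invariant under all
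diffeomorphisms, so the method of \cite{TY} does not apply to the second
question. Nevertheless we construct (Theorem \ref{thm:udf}), for every $n$, a
universal deformation formula of $\calh_n$ which quantizes all $n+n^2$
directions of the frame bundle. It comes from the symbol calculus of
differential operators on the flag bundle.

The idea behind the main result is that the Drinfeld double of $\calh_n$ is a
crossed product in which vector fields act by conjugation on functions of a
formal diffeomorphism. For bicrossed products of finite groups this
description of the double is due to Beggs, Gould and Majid \cite{BGM}. It
reduces the problem to the cohomology of vector fields with coefficients in
exterior powers of the adjoint representation, and we prove that this
cohomology vanishes. For that we filter cochains by their supports, following
Gelfand and Fuks \cite[\S2.4]{Fuks}. An algebraic version of their method, based
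on factorization algebras, was developed by Hennion and Kapranov \cite{HK}.

The plan of the paper is the following. Section 2 contains the vanishing
theorem. In Section 3 we describe the double and compute
$H^\bullet_{GS}(\calh_n)$. In Section 4 we derive the description of all
deformations. Section 5 gives the universal deformation formula in arbitrary
codimension. The ground field is $\C$, and tensor products over $\C[[\hbar]]$
are $\hbar$-adically completed.

\section{Cohomology of vector fields with adjoint coefficients}

Let $\frw$ be the Lie algebra of polynomial vector fields on $\C^n$. We use the
bracket $[\xi,\eta]=\xi'\eta-\eta'\xi$, where $\xi'$ is the Jacobian matrix.
This bracket comes from composition of diffeomorphisms, and is the negative of
the commutator of derivations. Let $E=\sum x^i\partial_i$. The eigenvalues of
$\ad E$ are called \emph{weights}, so a vector field with homogeneous
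coefficients of degree $k$ has weight $1-k$. No continuity is imposed on
cochains. When $E$ acts on the coefficients by the weight, Cartan's formula
shows that the weight preserving cochains carry all the cohomology. In
particular $H^\bullet(\frw,\C)=H^\bullet(W_n)$. By the theorem of Gelfand and
Fuks \cite[\S2.2]{Fuks},
\begin{equation}\label{eq:gf}
H^k(W_n)=0\quad (0<k\leq 2n),\qquad \dim H^3(W_1)=1,
\end{equation}
and $H^3(W_1)$ is spanned by the Godbillon-Vey class.

In this section we show that $H^\bullet(\frw,\frw^{\otimes q})=0$ for
$q\geq1$. The case $q=1$ is classical. For $n=1$, tensor product coefficients
were studied by Feigin and Fuks \cite{FF}, and the vanishing of
$H^1(\frw,\wedge^2\frw)$ is due to Ng and Taft \cite{NT}. For $q\geq2$, counting
weights is not enough. We will regard a cochain as a distribution on a space of
configurations of points, and apply Cartan's formula only to the points which
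lie at the origin.

\subsection{Supports of cochains}

Let $\frs\subset\frw$ be the subalgebra of fields vanishing at the origin, and
put $V=\frw/\frs=\C^n$. Fix $r\geq0$. Let $B$ be the ring of polynomial
functions of $r$ points $y_1,\dots,y_r\in\C^n$, and let $\Diff(B)$ be its
algebra of differential operators. For a $\Diff(B)$-module $K$ we make
\[
M(K)=V\otimes K\otimes V^{\otimes r}
\]
into an $\frs$-module by letting $\xi$ act as $\xi^{(o)}+\sum_j\xi^{(y_j)}$.
Here $\xi^{(o)}$ is the matrix $\xi'(0)$ acting on the first factor, and
\[
\xi^{(y_j)}=\xi'(y_j)-\sum_i\xi^i(y_j)\frac{\partial}{\partial y_j^i},
\]
with the matrix acting on the $j$-th factor of $V^{\otimes r}$. Thus
$M(B)=V\otimes\frw^{\otimes r}$.

Until the end of Proposition \ref{prop:acyclic} we assume that $K$ is injective
as a $B$-module, and we write $M=M(K)$. Let
$\tC^p=\Hom(\frs^{\otimes p},M)$. Its alternating part is the space
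$C^p(\frs,M)$ of Lie algebra cochains. We attach a point $x_i\in\C^n$ to the
$i$-th argument, and let functions of $x_i$ act by multiplying that argument.
Then $\tC^p$ is a module over the ring $A_p$ of polynomial functions of
$x_1,\dots,x_p,y_1,\dots,y_r$.

Consider the set of labels $\Sigma_p=\{o,x_1,\dots,x_p,y_1,\dots,y_r\}$, where
$o$ stands for the origin. For a partition $\sigma$ of $\Sigma_p$, let
$|\sigma|$ be the number of its blocks, and let $I_\sigma\subset A_p$ be the
ideal of the linear subspace on which the points of each block coincide. Define
\[
\tC_\sigma=\{\varphi\in\tC^p:\ I_\sigma^l\varphi=0\text{ for some }l\},\qquad
F_k=\sum_{|\sigma|\leq k}\tC_\sigma .
\]
We have $F_0=0$ and $F_{p+r+1}=\tC^p$, and each $F_k$ is stable under
permutations of the arguments. When $|\sigma|=k$, we denote by $\gr_\sigma$ the
image of $\tC_\sigma$ in $F_k/F_{k-1}$.

\begin{lemma}\label{lem:split}
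$F_k/F_{k-1}=\bigoplus_{|\sigma|=k}\gr_\sigma$.
\end{lemma}

\begin{proof}
We have $\tC^p=\Hom_{A_p}(P,I)$, where $P=\frs^{\otimes p}\otimes B$ is a
finitely generated $A_p$-module and $I=\Hom_B(A_p,M)$ is an injective one. By
Matlis' theorem \cite{Matlis}, $I=\bigoplus_\frp I(\frp)$, where $\frp$ runs
over the prime ideals of $A_p$ and $I(\frp)$ is a sum of copies of the
injective hull of $A_p/\frp$. Therefore
$\tC^p=\bigoplus_\frp\Hom_{A_p}(P,I(\frp))$. Every element of the summand
indexed by $\frp$ is killed by a power of $\frp$, and the elements outside
$\frp$ act invertibly on this summand. So $\tC_\sigma$ is the sum of the
summands with $\frp\supset I_\sigma$.

Let $\sigma(\frp)$ be the partition in which two points are in the same block
when the coordinates of their difference lie in $\frp$. Then $\frp\supset
I_\sigma$ if and only if $\sigma$ refines $\sigma(\frp)$. Hence $F_k$ is the
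sum of the summands with $|\sigma(\frp)|\leq k$, and $\gr_\sigma$ is identified
with the sum of those with $\sigma(\frp)=\sigma$.
\end{proof}

For $\xi\in\frs$, the operators $\xi^{(o)}$ and $\xi^{(y_j)}$ act on the values
of a cochain, and we put
\[
(\xi^{(x_i)}\varphi)(\xi_1,\dots,\xi_p)=-\varphi(\xi_1,\dots,[\xi,\xi_i],\dots,\xi_p).
\]
Let $\iota_\xi$ denote insertion of $\xi$ as the first argument. For
$s\in\Sigma_p$ define $\Lambda_s:\tC^p\to\tC^{p+1}$ by
$\iota_\xi\Lambda_s=\xi^{(s)}$.

\begin{lemma}\label{lem:support}
\begin{enumerate}
\item $\Lambda_s(\tC_\sigma)\subset\tC_{\sigma'}$, where $\sigma'$ is obtained
from $\sigma$ by adding the point of the new argument to the block of $s$.
\item $\iota_\xi(\tC_\sigma)\subset\tC_{\sigma''}$, where $\sigma''$ is
obtained from $\sigma$ by deleting the point of the first argument.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A_{p+1}$ act on $\tC^p$ by setting the new point equal to $s$. The
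ideal $I_{\sigma'}$ then acts through $I_\sigma$. By the Leibniz rule, the
commutator of $\Lambda_s$ with any element of $A_{p+1}$ is $A_{p+1}$-linear. So
$\Lambda_s$ is a differential operator of order at most one, and
$I_\sigma^l\varphi=0$ implies $I_{\sigma'}^{l+1}\Lambda_s\varphi=0$.

(2) The map $\iota_\xi$ is linear over the functions of the remaining points,
and $I_{\sigma''}\subset I_\sigma$.
\end{proof}

\subsection{The vanishing theorem}

\begin{proposition}\label{prop:acyclic}
If $K$ is injective as a $B$-module, then $H^\bullet(\frs,M(K))=0$.
\end{proposition}

\begin{proof}
Define $d:\tC^p\to\tC^{p+1}$ recursively by Cartan's formula
$\iota_\xi d=\sum_s\xi^{(s)}-d\iota_\xi$, with $\iota_\xi=0$ on $\tC^0$. On
alternating cochains this is the Chevalley-Eilenberg differential. We can write
\[
d=\sum_{s\in\Sigma_p}\Lambda_s-d',\qquad\text{where }\ \iota_\xi d'=d\iota_\xi .
\]
By induction on $p$, the operator $d'$ is a signed sum of operators of the
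following kind: apply $\Lambda_s$ for some $s\neq x_1$, and then move the new
argument to a position after the old first argument. By Lemma
\ref{lem:support}, the operators $\Lambda_s$, $d'$, $d$ and $\iota_E$ preserve
the filtration. As the filtration is finite in each degree, it suffices to
prove that the alternating part of each $F_k/F_{k-1}$ is acyclic.

Using Lemma \ref{lem:split}, let $\varpi$ be the projection of $F_k/F_{k-1}$
onto the sum of those $\gr_\sigma$ for which the point of the first argument is
in the block of $o$. Write $s\sim o$ if $s$ is in that block. Lemma
\ref{lem:support} shows that $\varpi d'=d'\varpi$. It also shows that, on
$\gr_\sigma$, the operator $\varpi\Lambda_s$ equals $\Lambda_s$ if $s\sim o$
and is zero otherwise. Put $h=\iota_E\varpi$, with $h=0$ in degree zero. On
$\gr_\sigma$ we obtain
\[
hd=\sum_{s\sim o}\iota_E\Lambda_s-\iota_Ed'\varpi=\Theta-dh,
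\qquad\text{where }\ \Theta|_{\gr_\sigma}=\sum_{s\sim o}E^{(s)} .
\]
Since $\varpi$ commutes with the permutations fixing the first argument, $h$
preserves alternating cochains. It remains to prove that $\Theta$ is locally
finite with positive eigenvalues, for it is then invertible on every invariant
subspace.

Let $I_\sigma^l\varphi=0$ and let $s\sim o$. There are three cases.
\begin{enumerate}
\item If $s=o$, then $E^{(s)}=1$.
\item If $s=x_i$, then $\varphi$ vanishes when its $i$-th argument is
homogeneous of degree greater than $l$. Since $\frs$ contains no constant
fields, $\prod_{j=0}^{l-1}(E^{(s)}-j)\varphi=0$.
\item If $s=y_j$, then $E^{(s)}=1-\vartheta$, where $\vartheta$ is the Euler
operator in the variable $y_j$. From $\sum_i\partial_iy_j^i=\vartheta+n$ we get
by induction
\[
(\vartheta+n)(\vartheta+n+1)\cdots(\vartheta+n+l-1)
=\sum_{|\alpha|=l}\frac{l!}{\alpha!}\,\partial^\alpha y_j^\alpha ,
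\]
and the right hand side kills $\varphi$. Hence
$\prod_{i=1}^{l}(E^{(s)}-n-i)\varphi=0$.
\end{enumerate}
The operators $E^{(s)}$ commute with each other. So $\varphi$ lies in a finite
dimensional invariant subspace on which all eigenvalues of
$\sum_{s\sim o}E^{(s)}$ are at least $1$.
\end{proof}

\begin{theorem}\label{thm:vanish}
For all $n\geq 1$ and $q\geq1$ we have $H^\bullet(\frw,\frw^{\otimes q})=0$. In
particular $H^\bullet(\frw,\wedge^q\frw)=0$.
\end{theorem}

\begin{proof}
Put $r=q-1$, and choose a resolution $B\to K^\bullet$ by injective
$\Diff(B)$-modules. Each $K^j$ is injective over $B$, because $\Diff(B)$ is a
free right $B$-module. Proposition \ref{prop:acyclic}, applied to the first
quadrant double complex $C^\bullet(\frs,M(K^\bullet))$, gives
$H^\bullet(\frs,V\otimes\frw^{\otimes r})=0$.

In the category of weight graded modules, $\frw\otimes\frw^{\otimes r}$ is
coinduced from its quotient $\frs$-module $V\otimes\frw^{\otimes r}$. Indeed,
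its elements are vector valued polynomials in $x,y_1,\dots,y_r$, and the
constant fields act by simultaneous translations. In the coordinates $x$,
$y_j-x$, the natural map to the coinduced module is the Taylor expansion in $x$
at $0$, which is bijective in each weight. By Shapiro's lemma, the weight
preserving parts of $H^\bullet(\frw,\frw^{\otimes q})$ and of
$H^\bullet(\frs,V\otimes\frw^{\otimes r})$ agree. The first part is the whole
cohomology, and the second is zero.
\end{proof}

\section{The Gerstenhaber-Schack cohomology of $\calh_n$}

In this section we write $\calh=\calh_n$ and compute its Gerstenhaber-Schack
cohomology. We first recall its description as a bicrossed product
\cite{CM98,MR}.

\subsection{The Hopf algebra and its dual}

We have $\frw=\frg\oplus\frn$, where $\frg$ consists of the affine fields and
$\frn$ of the fields vanishing to second order at the origin. We write
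$\xi_\frg$, $\xi_\frn$ for the components of a polynomial or formal vector
field. Let $G$ be the affine group, which we identify with the frame bundle of
$\C^n$, and let $N$ be the group of formal diffeomorphisms $x+O(x^2)$. Let
$\calf$ be the algebra of polynomials in the Taylor coefficients of $\psi\in
N$. An $n$-tuple $\phi$ of formal power series with $\phi'(0)$ invertible is
uniquely a composite $g\psi$ with $g\in G$ and $\psi\in N$. So the algebra of
regular functions of $\phi$ is
\[
\calo=\calo(G)\otimes\calf .
\]
We denote the identity map by $e$.

For $\xi\in\frw$, the variations $\delta\phi=\xi\circ\phi$ and
$\delta\phi=\phi'\xi$ define derivations $\lambda_\xi$ and $\rho_\xi$ of
$\calo$. They are the infinitesimal left and right translations, so $-\lambda$
and $\rho$ are commuting actions of $\frw$. For $Z\in\frg$, $\eta\in\frn$,
$f\in\calf$ and $u\in\calo(G)$ we have $\lambda_Zf=0$ and $\rho_\eta u=0$.
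Moreover $\rho_\xi$ preserves $\calf$ and $\lambda_\xi$ preserves $\calo(G)$.
Choose a basis $Z_a$ of $\frg$ and define $c^a_Z\in\calf$ by
$(\Ad_\psi Z)_\frg=\sum_ac^a_Z(\psi)Z_a$. For $z\in U(\frg)$, let $\tilde z$ be
the corresponding left invariant operator on $G$. Then
$\rho_Zu=\sum_ac^a_Z\,\tilde Z_au$.

The Hopf algebra $\calh$ is the crossed product $\calf\rtimes U(\frg)$, with
$[Z,f]=\rho_Zf$ and
\begin{equation}\label{eq:coproduct}
(\Delta f)(\psi_1,\psi_2)=f(\psi_2\psi_1),\qquad
\Delta Z=Z\otimes1+\sum_ac^a_Z\otimes Z_a .
\end{equation}
For $n=1$ the usual generators are $X=\partial_x$, $Y=x\partial_x$ and
$\delta_k(\psi)=(\log\psi')^{(k)}(0)$, and (\ref{eq:coproduct}) gives
$\Delta X=X\otimes1+1\otimes X+\delta_1\otimes Y$. The map $\pi(fz)=f(e)z$ is a
Hopf algebra map $\pi:\calh\to U(\frg)$. The element $E$ is primitive, and
$\ad E$ defines a grading $\calh=\bigoplus_{w\geq0}\calh_{(w)}$ with
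$\calh_{(0)}=U(\gl_n)$.

Let $\frw$ act on $\calo$ by conjugation, $\xi\mapsto\rho_\xi-\lambda_\xi$, and
form the crossed product
\[
\cald=\calo\rtimes U(\frw).
\]
It is graded by $\ad E$. It contains $\calh$, as well as the subalgebra
$\calh'=\calo(G)\rtimes U(\frn)$, which has nonpositive weights. By the
Poincar\'e-Birkhoff-Witt theorem, the multiplication
$\calh\otimes\calh'\to\cald$ is bijective.

We next pair $\calh'$ with $\calh$, as in \cite{CM98,HM}. Give the dual space
$\calh^*$ the product $(\alpha\beta)(h)=\alpha(h_{(2)})\beta(h_{(1)})$, so that
a left $\calh$-comodule is a left $\calh^*$-module by $\alpha\cdot
m=\alpha(m_{(-1)})m_{(0)}$. Let $\hat\calo$ be the algebra of formal functions
on $G$ at $e$. The defining action of $\calh$ makes $\hat\calo\rtimes N$, with
product $(uU^*_\psi)(vU^*_\chi)=u\,(v\circ\psi)U^*_{\chi\psi}$, into a module
algebra:
\[
Z(uU_\psi^*)=(\tilde Zu)U^*_\psi,\qquad
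f(uU^*_\psi)=f_\psi\, uU_\psi^*,\quad\text{where } f_\psi(g)=f(\psi g).
\]
Since $N$ fixes the frame $e$, the map $\mathrm{ev}(uU^*_\psi)=u(e)$ is a
character. Hence $a\mapsto(h\mapsto \mathrm{ev}(h(a)))$ is an
antihomomorphism into $\calh^*$. Differentiating in $\psi$, we obtain a
homomorphism $\calh'\to\calh^*$, given by
\begin{equation}\label{eq:pairing}
\langle yu,fz\rangle=(\rho_yf)(e)\,(\tilde zu)(e),\qquad y\in U(\frn),\
u\in\calo(G).
\end{equation}
This pairing is nondegenerate and has weight zero. We regard $\calh'$ as a
subalgebra of $\calh^*$.

Put $(h\rightharpoonup\alpha)(x)=\alpha(xh)$ and $(\alpha\leftharpoonup
h)(x)=\alpha(hx)$. The first operation corresponds to the defining action, and
the second is read off from (\ref{eq:pairing}). We find
\begin{equation}\label{eq:table}
\begin{aligned}
f\rightharpoonup u&=f(e)u, & u\leftharpoonup f&=f(e)u,\\
Z\rightharpoonup u&=\tilde Zu, & u\leftharpoonup Z&=\lambda_Zu,\\
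f\rightharpoonup\eta&=f(e)\eta+(\lambda_\eta f)|_G,\qquad &
\eta\leftharpoonup f&=f(e)\eta+(\rho_\eta f)(e),\\
Z\rightharpoonup\eta&=0, & \eta\leftharpoonup Z&=[\eta,Z]_\frn .
\end{aligned}
\end{equation}
For the last entry we used $\rho_\eta\rho_Z=\rho_{[\eta,Z]}+\rho_Z\rho_\eta$
and the fact that $(\rho_Zf)(e)=(\lambda_Zf)(e)=0$ for all $Z\in\frg$ and
$f\in\calf$.

\subsection{Yetter-Drinfeld modules}

A Yetter-Drinfeld module is a left $\calh$-module and left $\calh$-comodule in
which
\begin{equation}\label{eq:yd}
h_{(1)}m_{(-1)}\otimes h_{(2)}m_{(0)}=(h_{(1)}m)_{(-1)}h_{(2)}\otimes(h_{(1)}m)_{(0)} .
\end{equation}

\begin{proposition}\label{prop:double}
On a Yetter-Drinfeld module the actions of $\calh$ and $\calh'$ combine to an
action of $\cald$. The resulting functor to $\cald$-modules is fully faithful.
\end{proposition}

\begin{proof}
Applying $\alpha\in\calh^*$ to the first factor of (\ref{eq:yd}) gives the
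operator identity
\[
h_{(2)}\circ(\alpha\leftharpoonup h_{(1)})=(h_{(2)}\rightharpoonup\alpha)\circ h_{(1)} .
\]
We take $(h,\alpha)=(f,u)$, $(Z,u)$, $(f,\eta)$ and $(Z,\eta)$. By
(\ref{eq:coproduct}) and (\ref{eq:table}) we get, in this order,
\begin{align*}
f\circ u&=u\circ f,\\
Z\circ u+\lambda_Zu&=u\circ Z+\textstyle\sum_a(\tilde Z_au)\,c^a_Z=u\circ Z+\rho_Zu,\\
f\circ\eta+\rho_\eta f&=\eta\circ f+(\lambda_\eta f_{(2)})|_G\,f_{(1)}=\eta\circ f+\lambda_\eta f,\\
Z\circ\eta+[\eta,Z]_\frn+[\eta,Z]_\frg&=\eta\circ Z .
\end{align*}
The third line uses $f_{(2)}(\phi)f_{(1)}(\psi)=f(\phi\psi)$, and the fourth
uses $\sum_a(\rho_\eta c^a_Z)(e)Z_a=[\eta,Z]_\frg$. Together with the relations
inside $\calh$ and inside $\calh'$, these are the defining relations of
$\cald$. Finally, $\calh'$ separates the points of $\calh$, so an
$\calh'$-linear map between comodules is colinear.
\end{proof}

\begin{lemma}\label{lem:inj}
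Let $L$ be a graded vector space with nonnegative weights. The cofree comodule
$\calh\otimes L$ is injective in the category of graded $\calh'$-modules.
\end{lemma}

\begin{proof}
Let $A=\calo(GL_n)=\calh'_{(0)}$, and let $\frm_0\subset A$ be the ideal of the
identity matrix. The space $\calh_{(0)}=U(\gl_n)$ consists of the functionals
on $A$ which kill a power of $\frm_0$. It is therefore the injective hull of
$A/\frm_0$. Since $A$ is Noetherian, $\calh_{(0)}\otimes L$ is an injective
graded $A$-module.

By (\ref{eq:pairing}), $\calh_{(w)}$ is the space of functionals on
$\calh'_{(-w)}$ which kill $\calh'_{(-w)}\frm_0^l$ for some $l$. Moving a
function past an element of $U(\frn)$ of weight at least $-w$ differentiates it
at most $w$ times. So these are also the functionals which kill
$\frm_0^l\calh'_{(-w)}$ for some $l$. As $\calh'_{(-w)}$ is a free left
$A$-module of finite rank, this says that
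$\calh_{(w)}=\Hom_A(\calh'_{(-w)},\calh_{(0)})$. Hence
\[
(\calh\otimes L)_{(k)}=\prod_{w}\Hom_A\big(\calh'_{(-w)},\calh_{(0)}\otimes L_{(k-w)}\big),
\]
where the product is finite. Because $\langle\alpha,\beta\cdot
h\rangle=\langle\alpha\beta,h\rangle$, this identifies $\calh\otimes L$ with
the graded $\calh'$-module coinduced from $\calh_{(0)}\otimes L$. Coinduction
preserves injectives.
\end{proof}

\subsection{The Gerstenhaber-Schack complex}

The cohomology $H^\bullet_{GS}(\calh)$ is the total cohomology of the double
complex \cite{GS90}
\[
C^{p,q}=\Hom(\calh^{\otimes p},\calh^{\otimes q}),\qquad p,q\geq0 .
\]
The differential $d_1$ raises $p$, and is the Hochschild differential with
coefficients in the diagonal bimodule $\calh^{\otimes q}$. The differential
$d_2$ raises $q$, and is the coalgebra Hochschild differential with
coefficients in the codiagonal bicomodule $\calh^{\otimes p}$. The total
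differential is $d_1+(-1)^pd_2$. A cochain is \emph{normalized} if it vanishes
whenever an argument is $1$ and is killed by applying $\epsilon$ to any factor
of its value. The normalized cochains $\bar C^{p,q}$ have the same cohomology,
and so do their weight preserving parts.

\begin{lemma}\label{lem:weight}
The weight preserving cochains carry all of $H^\bullet_{GS}(\calh)$. The row
$q=0$ has cohomology $H^\bullet(\gl_n)$.
\end{lemma}

\begin{proof}
For $\varphi\in\bar C^{p,q}$ put
\[
(\iota\varphi)(h_1,\dots,h_{p-1})=\sum_{i=0}^{p-1}(-1)^i\varphi(h_1,\dots,h_i,E,h_{i+1},\dots,h_{p-1}).
\]
Since $E$ is primitive and $\varphi$ is normalized, $\iota$ commutes with
$d_2$. The operator $d_1\iota+\iota d_1$ is the natural action of $\ad E$. It
multiplies the component of $\varphi$ from weight $w$ to weight $w'$ by $w'-w$.
So it is invertible on the subcomplex of cochains whose weight preserving part
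is zero, and this subcomplex is acyclic. The same argument applies to the row
$q=0$. Its weight preserving part is the bar complex of $\calh_{(0)}=U(\gl_n)$,
because $\calh$ has no negative weights.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq1$ and every $k\geq0$ we have $H^k_{GS}(\calh_n)\cong
H^k(W_n)$.
\end{theorem}

\begin{proof}
We use the standard description of the double complex
\cite{GS90,SS,Bichon}. The bar resolution $\calh^{\otimes(p+2)}$ and the cobar
resolution $\calh^{\otimes(q+2)}$ of $\calh$ consist of Hopf bimodules, and
$C^{p,q}$ is the space of Hopf bimodule maps from the first to the second.
Taking right coinvariants is an equivalence from Hopf bimodules to
Yetter-Drinfeld modules \cite{Sch}. We thus obtain resolutions
$P_\bullet\to\C$ and $\C\to I^\bullet$ by graded Yetter-Drinfeld modules, and
$C^{p,q}=\Hom_\cald(P_p,I^q)$ by Proposition \ref{prop:double}. Here $P_p$ is
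freely generated as an $\calh$-module by a graded subcomodule $V_p$, with
underlying space $\calh^{\otimes p}$, and
$I^q=\calh\otimes\calh^{\otimes q}$ is a cofree comodule.

Let $\Ext$ refer to graded modules and weight preserving maps. Since
$\cald=\calh\otimes\calh'$, we have $P_p=\cald\otimes_{\calh'}V_p$. By Lemma
\ref{lem:inj},
\[
\Ext^i_\cald(P_p,I^q)=\Ext^i_{\calh'}(V_p,I^q)=0\qquad(i>0).
\]
Therefore the weight preserving part of $C^{\bullet,\bullet}$ computes
$\Ext^\bullet_\cald(\C,\C)$. By Lemma \ref{lem:weight}, it follows that
$H^k_{GS}(\calh)$ is the dual of the weight zero part of
$\Tor_k^\cald(\C,\C)$.

The crossed product $\cald=\calo\rtimes U(\frw)$ has a Hochschild-Serre
spectral sequence \cite[XVI.6]{CE}, compatible with weights,
\[
E^2_{p,q}=H_p\big(\frw,\Tor^\calo_q(\C,\C)\big)\Longrightarrow\Tor^\cald_{p+q}(\C,\C).
\]
Let $\frm\subset\calo$ be the ideal of $e$. As $\calo$ is a localization of a
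polynomial ring, the antisymmetrization map gives a $\frw$-equivariant
isomorphism $\wedge^q(\frm/\frm^2)\cong\Tor_q^\calo(\C,\C)$. At
$\phi=e+\varepsilon v$ we have $\phi'\xi-\xi\circ\phi=-\varepsilon[\xi,v]$ to
first order. So $\frm/\frm^2$ is the graded dual of the adjoint module $\frw$.
The weight spaces of $\frw$ are finite dimensional and its weights are bounded
above. Hence the graded dual of $\wedge^q(\frm/\frm^2)$ is $\wedge^q\frw$, and
the dual of the weight zero part of $E^2_{p,q}$ is $H^p(\frw,\wedge^q\frw)$.
This is $H^p(W_n)$ for $q=0$, and it is zero for $q\geq1$ by Theorem
\ref{thm:vanish}.
\end{proof}

\section{Formal deformations of $\calh_n$}

In this section we pass from cohomology to deformations. It is convenient to
allow quasi-bialgebras \cite{Dr}. A \emph{deformation} of $\calh=\calh_n$ is a
quasi-bialgebra structure on $\calh[[\hbar]]$ whose product, coproduct and
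associator reduce modulo $\hbar$ to the product of $\calh$, the coproduct of
$\calh$ and $1\otimes1\otimes1$. After a linear change of variables we may, and
will, keep the unit and the counit undeformed. Hopf algebra deformations are
those with trivial associator, since the antipode then exists automatically.
Isomorphisms of deformations are required to be the identity modulo $\hbar$.

A deformation $A$ can be twisted by any $R\equiv1\otimes1$ which satisfies the
counit condition in (\ref{eq:udf}). The result $A^R$ has coproduct
$R^{-1}\Delta(\cdot)R$ and a new associator. If the associator of $A$ is
trivial, then that of $A^R$ is trivial exactly when $R$ is a universal
deformation formula of $A$. An \emph{equivalence} from $A$ to $A'$ is a pair
$(T,R)$, where $T:A^R\to A'$ is an isomorphism. Equivalences can be composed
and inverted. Every $v\in1+\hbar A$ with $\epsilon(v)=1$ defines an
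\emph{inner} self-equivalence $(\Ad_v,\Delta(v)^{-1}(v\otimes v))$.

Let $C_+=\bigoplus_{q\geq1}\bar C^{p,q}$. Linearizing the axioms gives the
following standard facts \cite{GS92,SS}, in which each component of a cochain
is taken with a fixed sign.
\begin{enumerate}
\item[(a)] If two deformations agree modulo $\hbar^k$, the coefficient of
$\hbar^k$ in their difference is a cocycle in
$C_+^3=\bar C^{2,1}\oplus\bar C^{1,2}\oplus\bar C^{0,3}$.
\item[(b)] Transporting a deformation by a pair $(T,R)$ which is trivial modulo
$\hbar^k$ changes it, modulo $\hbar^{k+1}$, by $\hbar^k$ times the coboundary
of the leading coefficient $(T_k,R_k)\in C^2_+=\bar C^{1,1}\oplus\bar C^{0,2}$.
\item[(c)] The inner self-equivalence defined by $1+\hbar^ka$ has as leading
coefficient the coboundary of $a\in C^1_+=\ker\epsilon$.
\end{enumerate}

Let $\tau:\calh\to\C$ be the weight preserving $\epsilon$-derivation which is
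the trace on $\gl_n$. The map $\gamma=(1\otimes\tau-\tau\otimes1)\Delta$ is both
a derivation and a coderivation of $\calh$.

\begin{lemma}\label{lem:low}
The space $H^2(C_+)$ is spanned by the class of $\gamma$, and $H^3(C_+)$
injects into $H^3(W_n)$.
\end{lemma}

\begin{proof}
The quotient of the normalized complex by $C_+$ is the row $q=0$. Theorem
\ref{thm:main} and Lemma \ref{lem:weight} give exact sequences
\[
H^{k-1}(\gl_n)\longrightarrow H^k(C_+)\longrightarrow H^k(W_n).
\]
We have $H^2(\gl_n)=0$ and $H^2(W_n)=0$. The space $H^1(\gl_n)$ is spanned by
the trace, and $d_2\tau=\gamma$.
\end{proof}

Now let $n=1$. Define $\calh_1(t)$ to be the enveloping algebra of the Lie
algebra with basis $X,Y,\delta_1,\delta_2,\dots$ and brackets
\[
[Y,X]=X+t\delta_1,\qquad[Y,\delta_k]=k\delta_k,\qquad
[X,\delta_k]=\delta_{k+1},\qquad[\delta_j,\delta_k]=0 .
\]
On the generators we keep the coproduct of $\calh_1$. The last three relations
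are respected for the same reason as in $\calh_1$, because only commutators
with $\calf$ are involved. For the first relation we compute
\[
[\Delta Y,\Delta X]=(X+t\delta_1)\otimes1+1\otimes(X+t\delta_1)+\delta_1\otimes Y
=\Delta(X+t\delta_1).
\]
Coassociativity can be checked on generators, where nothing has changed. In the
basis of ordered monomials $\delta^IX^aY^b$ the structure maps are polynomial
in $t$. So for $t\in\hbar\C[[\hbar]]$ we obtain a Hopf algebra deformation of
$\calh_1$. Let $gv\in C^3_+$ be the derivative of this family at $t=0$.

\begin{lemma}\label{lem:gv}
For $n=1$, the class of $gv$ is a basis of $H^3(C_+)$. It maps to a nonzero
multiple of the Godbillon-Vey class.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:low} and (\ref{eq:gf}), it suffices to show that $gv$ is not
a coboundary. Its component $\dot\mu\in\bar C^{2,1}$ satisfies
$\dot\mu(Y,X)-\dot\mu(X,Y)=\delta_1$. If $\dot\mu=d_1T$, then
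\[
[Y,TX]-TX+[TY,X]=\delta_1 .
\]
The weight one part of the left hand side is $[P(Y),X]=X(P(Y+1)-P(Y))$, where
the polynomial $P(Y)$ is the weight zero part of $TY$. This cannot equal
$\delta_1$.
\end{proof}

For $n\geq2$ we allow only the value $t=0$, and put
$\calh_n(0)=\calh_n[[\hbar]]$. The definition of $\gamma$ also makes sense on
$\calh_1(t)$, where $\gamma X=\delta_1$ and $\gamma Y=\gamma\delta_k=0$. In all
cases $e^{s\gamma}$ is an automorphism of $\calh_n(t)$ for
$s\in\hbar\C[[\hbar]]$.

\begin{theorem}\label{thm:def}
\begin{enumerate}
\item For $n\geq2$, every deformation of $\calh_n$ is equivalent to
$\calh_n[[\hbar]]$. Every deformation of $\calh_1$ is equivalent to
$\calh_1(t)$ for exactly one $t\in\hbar\C[[\hbar]]$.
\item Every Hopf algebra deformation of $\calh_n$ is isomorphic to
$\calh_n(t)^R$, for a unique $t$ and some universal deformation formula $R$ of
$\calh_n(t)$.
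\item Two universal deformation formulas $R$, $R'$ of $\calh_n(t)$ give
isomorphic deformations if and only if
\[
R'=\Delta(v)\,(e^{s\gamma}\otimes e^{s\gamma})(R)\,(v^{-1}\otimes v^{-1})
\]
for some $s\in\hbar\C[[\hbar]]$ and some $v\in1+\hbar\calh_n(t)$ with
$\epsilon(v)=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:low} and \ref{lem:gv} and by (\ref{eq:gf}), $H^3(C_+)$ is
zero for $n\geq2$ and has the basis $gv$ for $n=1$. The terms involving $gv$
below are to be omitted when $n\geq2$.

(1) Suppose that a deformation $A$ agrees with $\calh_n(t)$ modulo $\hbar^k$,
as it does for $k=1$ and $t=0$. By (a), the leading coefficient of their
difference is $c\cdot gv$ plus a coboundary. Replace $t$ by $t+c\hbar^k$, and
remove the coboundary by (b). The two deformations then agree modulo
$\hbar^{k+1}$. The successive corrections converge $\hbar$-adically, which
proves existence.

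For uniqueness we prove a stronger statement. Call a self-equivalence of
$\calh_n(t)$ \emph{elementary} if it is $e^{s\gamma}$ followed by an inner one.
The elementary self-equivalences form a group. We claim that if $(T,F)$ is an
equivalence from $\calh_n(t)$ to $\calh_n(t')$, then $t=t'$ and $(T,F)$ is
elementary.

Assume that $t'\equiv t+c\hbar^k$ modulo $\hbar^{k+1}$ and that $(T,F)$ is
trivial modulo $\hbar^k$. This holds for $k=1$. By (b), the coboundary of
$(T_k,F_k)$ is $c\cdot gv$. Hence $c=0$ and $(T_k,F_k)$ is a cocycle. By Lemma
\ref{lem:low}, it is a multiple of $\gamma$ plus a coboundary. By (c), we can
make $(T,F)$ trivial modulo $\hbar^{k+1}$ by composing it with an elementary
self-equivalence for which $s\equiv0$ and $v\equiv1$ modulo $\hbar^k$. The
claim follows by induction and passage to the limit.

(2) By (1), a Hopf algebra deformation is isomorphic to some $\calh_n(t)^R$,
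and $t$ is unique. Both this deformation and $\calh_n(t)$ have trivial
associators, so $R$ satisfies (\ref{eq:udf}).

(3) Let $T:\calh_n(t)^R\to\calh_n(t)^{R'}$ be an isomorphism, and define $F$ by
$R'=(T\otimes T)(F^{-1}R)$. Then $(T,F)$ is a self-equivalence of $\calh_n(t)$.
By the claim, $T=\Ad_v\circ e^{s\gamma}$ and $(e^{s\gamma}\otimes
e^{s\gamma})F=\Delta(v)^{-1}(v\otimes v)$. Substitution gives the stated
formula. Conversely, when that formula holds, $\Ad_v\circ e^{s\gamma}$ is an
isomorphism.
\end{proof}

\begin{remark}
The component $\dot\mu$ of $gv$ represents the generator of the second
Hochschild cohomology of the algebra $\calh_1$ found in \cite{FW}. So
$\calh_1(\hbar)$ is a formal deformation of the kind requested there. The
quotient of $\calh_1(t)$ by the Schwarzian $\delta_2-\frac12\delta_1^2$ is a
known family with three generators \cite{VV,Zh}. That a class in the third
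cohomology of $\frg\oplus\frn$ can modify a bicrossed product is familiar from
Kac's exact sequence, see \cite{Ma}. Theorem \ref{thm:def} says that this
modification and twisting account for all deformations, including those which
do not preserve the Hopf subalgebra $\calf$.
\end{remark}

\section{A universal deformation formula in every codimension}

Let $R$ be a universal deformation formula of $\calh=\calh_n$. On functions on
the frame bundle, $\calh$ acts through $\pi$, so $\bar R=(\pi\otimes\pi)R$
defines a left invariant star product on $G$. On formal functions
$\hat\calo=U(\frg)^*$ it is given by
\[
(a\star_Rb)(z)=(a\otimes b)\big(\Delta(z)\bar R\big),\qquad z\in U(\frg).
\]
We call $R$ \emph{nondegenerate} if the center of
$(\hat\calo[[\hbar]],\star_R)$ is $\C[[\hbar]]$. The formula of \cite{TY} is
nondegenerate, since it quantizes a symplectic form. The formulas coming from
the Hopf subalgebra $U(\gl_n)$ are not, since the functions on the base remain
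central.

For $n\geq2$, every invariant bivector on the frame bundle is vertical. Indeed,
let $\ell$ be a linear form and $v$ a vector. The field $\ell(x)^2v\in\frn$
acts on $\frw/\frn$ by $\xi\mapsto2\ell(\xi(0))\,\ell(x)v$. So an invariant
$\Pi\in\wedge^2(\frw/\frn)$ satisfies $\ell(x)v\wedge\iota_\ell\Pi=0$ for all
$v$, and this forces $\iota_\ell\Pi=0$. We will therefore deform the action of
$\frw$ together with the product.

\subsection{From equivariant coalgebras to deformation formulas}

Call a $\frw$-module \emph{smooth} if each vector is killed by all elements of
$U(\frn)$ of sufficiently negative weight. Formal vector fields act on such a
module, and the action of $\frn$ integrates to a rational representation of $N$
with $\psi\xi\psi^{-1}=\Ad_\psi\xi$. We let $\calh$ act through $\pi$, and
coact through $\calf$ by $m_{(-1)}(\psi)m_{(0)}=\psi m$.

This makes a smooth module into a Yetter-Drinfeld module. It suffices to check
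(\ref{eq:yd}) on generators. For $h\in\calf$ it holds because $\calf$ is
commutative. For $h=Z$, after moving $m_{(-1)}Z\otimes m_{(0)}$ to the left hand
side and evaluating the first factor at $\psi$, it reads
\[
(\Ad_\psi Z)_\frn\,\psi m+(\Ad_\psi Z)_\frg\,\psi m=\psi Zm ,
\]
which is true. The construction is compatible with tensor products.

The next lemma uses the correspondence between twists and module coalgebras
which are free of rank one, as in Movshev's work on finite groups \cite{Mo}.

\begin{lemma}\label{lem:twist}
Let $\calc$ be a topologically free coalgebra over $\C[[\hbar]]$ on which
$\frw$ acts by coderivations, with every $\calc/\hbar^k\calc$ smooth. Suppose
that $\calc/\hbar\calc$ is freely generated over $U(\frg)$ by a group-like
element $c_0$ with $\frn c_0=0$. Then $\calh$ has a universal deformation
formula $R$ such that $(\hat\calo[[\hbar]],\star_R)$ is isomorphic to the dual
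algebra of $\calc$.
\end{lemma}

\begin{proof}
By (\ref{eq:coproduct}), the left ideal $\calh\frg$ is a coideal. So
$Q=\calh/\calh\frg\cong\calf$ is an $\calh$-module coalgebra. Modulo each power
of $\hbar$, the coalgebra $\calc$ is a coalgebra in Yetter-Drinfeld modules.
Hence $\calc\otimes Q$ is an $\calh$-module coalgebra for the diagonal action
and the braided coproduct
\[
\Delta(c\otimes q)=\big(c_{(1)}\otimes c_{(2)(-1)}q_{(1)}\big)\otimes
\big(c_{(2)(0)}\otimes q_{(2)}\big).
\]
Lift $c_0$ to $c\in\calc$ with $\epsilon(c)=1$, and put $b=c\otimes1$. Modulo
$\hbar$, the element $b$ is group-like, and
\[
zf\cdot b\equiv z_{(1)}c_0\otimes z_{(2)}f,\qquad z\in U(\frg),\ f\in\calf,
\]
with the coproduct of $U(\frg)$ on the right. The map $z\otimes q\mapsto
z_{(1)}\otimes z_{(2)}q$ is a bijection of $U(\frg)\otimes Q$. So $b$ freely
generates $\calc\otimes Q$ over $\calh[[\hbar]]$.

Define $R$ by $\Delta b=R(b\otimes b)$. Then $R\equiv1\otimes1$ modulo $\hbar$,
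and the coalgebra axioms applied to $b$ are exactly the equations
(\ref{eq:udf}). Finally, $1\otimes\epsilon:\calc\otimes Q\to\calc$ is a map of
module coalgebras. Thus $\Delta(zc)=\Delta(z)\bar R(c\otimes c)$ for $z\in
U(\frg)$, which gives the last assertion.
\end{proof}

\subsection{Symbols on the flag bundle}

Let $\calb$ be the variety of complete flags in $\C^n$, so that
$\C^n\times\calb$ is the bundle of flags in the tangent bundle. The reason for
this choice is that
\[
2\dim(\C^n\times\calb)=n+n^2=\dim\frg .
\]
Let $\theta^a$ be coordinates on a big cell of $\calb$. A field $\xi\in\frw$
lifts to
\[
\hat\xi=\sum_i\xi^i(x)\,\partial_{x^i}+\sum_a\xi^a(x,\theta)\,\partial_{\theta^a},
\]
where the second sum is the vector field on $\calb$ of the matrix $\xi'(x)$.

We give order one to the vertical derivatives and order two to the horizontal
ones, as Connes and Moscovici did in their hypoelliptic calculus \cite{CM95}.
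With $p_i=\hbar^2\partial_{x^i}$ and $\zeta_a=\hbar\partial_{\theta^a}$, the
composition of differential operators becomes the following product on
$\C[x,\theta,p,\zeta][\hbar]$:
\begin{equation}\label{eq:symbol}
f\star g=\sum_{\alpha,\beta}\frac{\hbar^{2|\alpha|+|\beta|}}{\alpha!\,\beta!}\,
\partial_p^\alpha\partial_\zeta^\beta f\;\partial_x^\alpha\partial_\theta^\beta g .
\end{equation}
The symbol of $\hat\xi$ is
$S_\xi=\hbar^{-2}\sum_i\xi^ip_i+\hbar^{-1}\sum_a\xi^a\zeta_a$, and
\begin{equation}\label{eq:action}
[S_\xi,f]_\star=\hat\xi f-\sum_{(\alpha,\beta)\neq0}
\frac{\hbar^{2|\alpha|+|\beta|}}{\alpha!\,\beta!}\,
\partial_x^\alpha\partial_\theta^\beta S_\xi\;\partial_p^\alpha\partial_\zeta^\beta f .
\end{equation}
No negative power of $\hbar$ occurs in (\ref{eq:action}), because $\xi^i$ does
not depend on $\theta$. So $\xi\cdot f=-[S_\xi,f]_\star$ is an action of $\frw$
by derivations of $\star$. We need two properties of this action.

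First, let $J$ be the ideal generated by $\hbar$ and the $x^i$ for the
commutative product. If $\xi$ has weight $-w\leq-1$, then
\begin{equation}\label{eq:order}
\xi\cdot J^l\subset J^{l+w}\qquad(l\geq0).
\end{equation}
Indeed, $\xi^i$ and $\xi^a$ have degrees $w+1$ and $w$ in $x$, which settles
the term $\hat\xi f$. In the sum, $f$ is not differentiated in $x$. A
coefficient coming from $\xi^i$ has $\beta=0$ and lies in $J^{w+|\alpha|-1}$,
and one coming from $\xi^a$ lies in $J^{w+|\alpha|+|\beta|-1}$.

Second, modulo $\hbar$ the Lie algebra $\frg$ acts through the natural action
of $G$ on $T^*\C^n\times T^*\calb$. Choose $(\theta_0,\zeta_0)\in T^*\calb$
whose image under the moment map is a regular nilpotent matrix $\nu$. Choose a
covector $p_0$ such that $p_0,p_0\nu,\dots,p_0\nu^{n-1}$ is a basis, and put
$m_0=(0,\theta_0,p_0,\zeta_0)$. An element of $\frg$ fixing $m_0$ is a matrix
$A$ with $[A,\nu]=0$ and $p_0A=0$. Then $p_0\nu^kA=0$ for all $k$, so $A=0$. By
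the dimension count above, $\frg$ maps isomorphically onto the tangent space at
$m_0$.

\begin{theorem}\label{thm:udf}
For every $n\geq1$, the Hopf algebra $\calh_n$ has a nondegenerate universal
deformation formula $R$. The algebra $(\hat\calo[[\hbar]],\star_R)$ is
isomorphic to the algebra of formal power series at $m_0$ with the product
(\ref{eq:symbol}). The Hopf algebra deformation $\calh_n^R$ is nontrivial.
\end{theorem}

\begin{proof}
Let $\calc_0$ be the space of distributions supported at $m_0$, and let
$\calc=\calc_0[[\hbar]]$. The product (\ref{eq:symbol}) and the action
(\ref{eq:action}) are given by differential operators at each order in $\hbar$.
Their transposes make $\calc$ a coalgebra on which $\frw$ acts by
coderivations. An element of $\calc/\hbar^k\calc$ kills some power of $J$, so
this module is smooth by (\ref{eq:order}). Modulo $\hbar$, the evaluation $c_0$
at $m_0$ is group-like, and it is killed by $\frn$, again by (\ref{eq:order}).
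It freely generates $\calc_0$ over $U(\frg)$, by the second property and the
Poincar\'e-Birkhoff-Witt theorem. Lemma \ref{lem:twist} now gives $R$ and the
stated isomorphism.

For the product (\ref{eq:symbol}), the commutators with the coordinates are
nonzero multiples of all the partial derivatives. So the center is
$\C[[\hbar]]$. If $\calh_n^R$ were a trivial deformation, Theorem
\ref{thm:def}(3) would give $R=\Delta(v)(v^{-1}\otimes v^{-1})$, and $\star_R$
would be commutative.
\end{proof}

\begin{remark}
For $n=1$ the flag variety is a point. Only $\hbar^2$ occurs, and it may be
taken as the deformation parameter. In this case the existence statement is the
theorem of Tang and Yao \cite{TY}, and the use of a symbol calculus for
Rankin-Cohen deformations goes back to Cohen, Manin and Zagier \cite{CMZ}. For
every $n$, the formula $R$ deforms each $\calh_n$-module algebra. In particular
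it deforms the crossed product of the frame bundle of ${\mathbb R}^n$ by an
arbitrary pseudogroup, with no invariant connection or projective structure.
\end{remark}

\end{document}
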